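\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathfrak{o}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\low}{{\downarrow}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}

\title[Gluing along order-detected slopes]{A short proof of the gluing theorem for order-detected slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06F15, 57M05}

\begin{document}

\begin{abstract}
Boyer and Clay proved that gluing two knot manifolds by a map which matches order-detected slopes, rational or not, produces a manifold with left-orderable fundamental group. We give a short proof which does not use the Bludov--Glass amalgamation theorem, dynamic realisations, or the topology of the space of left-orders. The two knot manifold groups are made to act on one totally ordered set by enlarging their actions in turn, and each enlargement is given by an explicit formula. The method also yields the multislope form of the theorem and the sufficiency of the Bludov--Glass criterion. Separately, we give a short proof of the theorem of Boyer and Clay on boundary-cofinality.
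\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

The $L$-space conjecture predicts that three conditions on a closed, connected, orientable, irreducible $3$-manifold are equivalent: having a left-orderable fundamental group, carrying a co-oriented taut foliation, and not being an $L$-space (\cite{BGW, Juh}). When the manifold contains an essential torus, one hopes to decide each condition by comparing data from the two sides. For left-orders, these data are the order-detected slopes of Boyer and Clay (\cite{BC1, BC2}).

Let $M$ be a {\it knot manifold}, meaning a compact, connected, orientable, irreducible $3$-manifold whose boundary is an incompressible torus. A {\it slope} on $\partial M$ is a line $[\alpha]$ through the origin of $H_1(\partial M; \RR) = \pi_1(\partial M) \otimes \RR$. A left-order on $\pi_1(M)$ {\it weakly order-detects} the unique slope for which the elements of $\pi_1(\partial M)$ strictly on one side are positive and those strictly on the other are negative. It {\it order-detects} this slope if all of its conjugates weakly order-detect it as well. Write $\mathcal{D}_{ord}(M)$ for the set of slopes order-detected by some left-order. Our purpose is to give a simpler proof of the main gluing theorem of \cite{BC2}, in which the slopes may be irrational.

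\begin{theorem}[{\cite[Theorem 1.3]{BC2}}]
\label{thm: gluing}
Let $M_1, M_2$ be knot manifolds and let $f: \partial M_1 \to \partial M_2$ be a homeomorphism taking some slope in $\mathcal{D}_{ord}(M_1)$ to a slope in $\mathcal{D}_{ord}(M_2)$. Then $\pi_1(M_1 \cup_f M_2)$ is left-orderable.
\end{theorem}

This result is used, for example, in the proof by Boyer, Gordon and Hu that toroidal integer homology $3$-spheres have left-orderable fundamental groups (\cite{BGH}).

The proof in \cite{BC2} has two stages. The first builds conjugation-invariant families of left-orders on the two groups whose restrictions to the torus agree. It uses dynamic realisations, the orders attached to their ideal points, compactness of the space of left-orders, and an analysis of convex swaps. The second stage is an appeal to the amalgamation theorem of Bludov and Glass \cite[Theorem A]{BG}, whose proof extends an ordering step by step along the filtration of the amalgam by word length (see the account in \cite[\S 2]{Ito}). The later gluing theorems of Clay and Lu \cite[\S 4]{CL1} also go through \cite{BG}.

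We need neither stage. We regard detection as a property of an action of $\ZZ^2$ on a totally ordered set. This property survives passage to lower sets and to lexicographic products (Lemma \ref{lemma: closure}), and these two constructions suffice to extend a partially defined action of either knot manifold group (Lemmas \ref{lemma: extension} and \ref{lemma: orbits}). Extending the two actions alternately gives an action of the amalgam. Apart from van Kampen's theorem, the only results imported are that a group acting freely on a tree is free and that free groups are left-orderable.

Several ingredients are borrowed. The alternation between the factors follows the pattern of \cite{BG}. Making two actions agree on the amalgamated subgroup, and ordering an amalgam by way of a free kernel, are older ideas; both appear in Linnell's work on cyclic amalgams \cite[\S 6]{Lin}. Lower sets take the place of the ideal points of \cite{BC2}, and the point chosen in Lemma \ref{lemma: orbits} is a version of the convex swap in \cite[Proposition 5.2 and Lemma 7.8]{BC2}. The simplification comes from the formula in Lemma \ref{lemma: extension} and from allowing points to have non-trivial stabilisers. As a result we never match up families of orders, and we order no words in the amalgam until the final step.

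The other principal result of \cite{BC2} has a short proof too. A left-order on $\pi_1(M)$ is {\it boundary-cofinal} if every element lies between two elements of $\pi_1(\partial M)$.

\begin{theorem}[{\cite[Theorem 1.7]{BC2}}]
\label{thm: cofinal}
Let $M$ be a knot manifold. If $\pi_1(M)$ has a left-order which is not boundary-cofinal, then every slope on $\partial M$ is weakly order-detected.
\end{theorem}

The argument in \cite{BC2}, and its generalisation in \cite[\S 3]{CL2}, Dehn fills an infinite cover of $M$, invokes the Gordon--Luecke bound on reducible fillings to handle a dense set of slopes, and passes to a limit. We treat every slope directly, using one Betti number estimate and a relative form of the argument of Burns and Hale \cite{BH}.

\subsection{Organisation of the paper.}
Section \ref{sec: chains} sets up actions on ordered sets and proves the extension lemma. The proof of Theorem \ref{thm: gluing} is completed in \S \ref{subsec: slopes} and \S \ref{subsec: gluing}, and nothing after that point is needed for it. In \S \ref{subsec: extensions} we obtain the multislope gluing theorem and the Bludov--Glass criterion by the same method. Theorem \ref{thm: cofinal} is proved in \S \ref{sec: cofinal}.

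\section{Left-orderable groups and chains}
\label{sec: chains}

\subsection{Generalities}
\label{subsec: generalities}
A {\it chain} is a totally ordered set, and a {\it $G$-chain} is a chain on which the group $G$ acts by order-preserving bijections. An {\it embedding} of $G$-chains is a strictly increasing equivariant map. A left-order $\oo$ makes $G$ itself a $G$-chain $(G, \oo)$ under left multiplication. If $P(\oo)$ is its positive cone, the conjugate $g \cdot \oo$ is the left-order with positive cone $gP(\oo)g^{-1}$, so that
\begin{equation}
\label{eqn: conj}
hg >_\oo g \iff h \in P(g \cdot \oo).
\end{equation}

We use three ways of making new $G$-chains.
\begin{itemize}
\item {\it Reversal.} Keep the action and reverse the order.

\item {\it Lower sets.} A subset $D$ of a $G$-chain $X$ is a {\it lower set} if $x \le d \in D$ implies $x \in D$. The lower sets, including $\emptyset$ and $X$, form a $G$-chain $\widehat X$ under inclusion. For $A \subseteq X$, put $\low A = \{x \in X \mid x \le a \text{ for some } a \in A\} \in \widehat X$.

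\item {\it Products.} A product of $G$-chains over a well-ordered index set is a $G$-chain under the diagonal action. Two points are compared at the first coordinate where they differ.
\end{itemize}

The following two lemmas are standard.

\begin{lemma}
\label{lemma: stabiliser}
If $x$ is a point of a $G$-chain, every left-order on $\Stab(x)$ extends to a left-order on $G$ in which $gx > x$ implies $g > 1$.
\end{lemma}

\begin{proof}
The positive elements of $\Stab(x)$ and the elements $g$ with $gx > x$ together form a semigroup. It omits $1$ and contains one of $g, g^{-1}$ for each $g \ne 1$.
\end{proof}

\begin{lemma}
\label{lemma: free kernel}
If $\Gamma = G_1 *_H G_2$ acts on a chain $\Omega$ and each $G_i$ acts faithfully, then $\Gamma$ is left-orderable.
\end{lemma}

\begin{proof}
The kernel $K$ of the action meets every conjugate of $G_1$ and $G_2$ trivially. So $K$ acts freely on the Bass--Serre tree and is free (\cite[Chapter I]{Ser}), hence left-orderable or trivial (\cite{CR}). Choose a well-ordering of the set $\Omega$ and form the product $\Omega^\Omega$. The point $\iota = (\omega)_{\omega \in \Omega}$ has stabiliser $K$, so Lemma \ref{lemma: stabiliser} applies.
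\end{proof}

\subsection{Extending actions}
The next lemma reduces the problem of extending an action to the case of a single orbit.

\begin{lemma}
\label{lemma: extension}
Let $H$ be a subgroup of $G$, let $Y$ be an $H$-chain, and let $X \subseteq Y$ be an $H$-invariant subset on which the action extends to an order-preserving action of $G$. Let $(O_j)_{j \in J}$ be the $H$-orbits in $Y \setminus X$, with $J$ well-ordered, and suppose that each $O_j$ embeds as an $H$-chain in a $G$-chain $U_j$. Then there is an embedding of $H$-chains
$$e: Y \longrightarrow \widehat X \times \prod_{j \in J} \widehat{U}_j$$
whose restriction to $X$ is $G$-equivariant.
\end{lemma}

\begin{proof}
Regard $O_j$ as a subset of $U_j$. Set $e(y) = \big(c(y), (c_j(y))_{j \in J}\big)$, where
$$c(y) = \{x \in X \mid x \le y\}, \qquad
c_j(y) = \begin{cases}
\low \{z \in O_j \mid z \le y\} \subseteq U_j & \text{if } y \notin X, \\
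\emptyset & \text{if } y \in X.
\end{cases}$$
This map is $H$-equivariant. It is $G$-equivariant on $X$ because $G$ preserves the order of $X$ and fixes $\emptyset$.

Suppose that $y < y'$. If $y' \in X$, then $c(y) \subsetneq c(y')$, since only the latter contains $y'$. If $y' \in O_j$, then every coordinate of $e(y)$ is contained in the corresponding coordinate of $e(y')$, and $y' \in c_j(y') \setminus c_j(y)$. In both cases $e(y) < e(y')$.
\end{proof}

\section{Order-detection of slopes}
\label{sec: detection}

\subsection{Slopes of chains}
\label{subsec: slopes}
Fix a group $H \cong \ZZ^2$ and a line $[\alpha]$ in $H \otimes \RR$. Choose a linear functional $\varphi: H \otimes \RR \to \RR$ with kernel $[\alpha]$ and put
$$H_+ = \{h \in H \mid \varphi(h) > 0\}, \qquad H_0 = \{h \in H \mid \varphi(h) = 0\}.$$
The set $H_+$ generates $H$, and the subgroup $H_0$ is trivial or infinite cyclic.

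\begin{definition}
A point $x$ of an $H$-chain is {\it rising} if $hx > x$ for all $h \in H_+$, {\it falling} if $hx < x$ for all $h \in H_+$, and {\it stationary} if it is fixed by $H$. The chain {\it has slope $[\alpha]$} if each of its points is rising, falling or stationary.
\end{definition}

Having slope $[\alpha]$ does not depend on the choice of $\varphi$. When $H = \pi_1(\partial M)$, equation (\ref{eqn: conj}) says that $g \cdot \oo$ weakly order-detects $[\alpha]$ exactly when the point $g$ of $(\pi_1(M), \oo)$ is rising or falling. No point is stationary, so
\begin{equation}
\label{eqn: detection}
\oo \text{ order-detects } [\alpha] \iff \text{the $H$-chain } (\pi_1(M), \oo) \text{ has slope } [\alpha].
\end{equation}

\begin{lemma}
\label{lemma: closure}
The class of $H$-chains of slope $[\alpha]$ is closed under reversal, products, and the operation $X \mapsto \widehat X$.
\end{lemma}

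\begin{proof}
Reversal interchanges rising and falling points. A point of a product is stationary if all its coordinates are, and otherwise it rises or falls with its first non-stationary coordinate.

Let $X$ have slope $[\alpha]$ and suppose that $D \in \widehat X$ is not stationary. Since $H_+$ generates $H$, there is an $h \in H$ with $\varphi(h) \ne 0$ and $hD \supsetneq D$. After changing the sign of $\varphi$ if necessary, $h \in H_+$. Choose $x \in D$ with $hx \notin D$. Then $hx > x$, so $x$ is rising. Given $k \in H_+$, take $n \ge 1$ with $h^{-1}k^n \in H_+$. Then $k^n x > hx$, so $k^n x \notin D$. This rules out $kD \subseteq D$, and therefore $kD \supsetneq D$. Thus $D$ is rising.
\end{proof}

\begin{lemma}
\label{lemma: orbits}
Let $G$ be a group containing $H$, with a left-order $\oo$ such that $(G, \oo)$ has slope $[\alpha]$. Then every orbit $Hy$ in an $H$-chain of slope $[\alpha]$ embeds, as an $H$-chain, in a $G$-chain of slope $[\alpha]$.
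\end{lemma}

\begin{proof}
It suffices to find a point $u$ in a $G$-chain of slope $[\alpha]$ such that each $h \in H$ moves $u$ as it moves $y$: up, down, or not at all. The map $hy \mapsto hu$ is then well-defined and strictly increasing. If $y$ is stationary, use a one-point chain.

Otherwise, reverse $\oo$ if necessary so that $H_+ \subseteq P(\oo)$, and consider $D = \low H_0 \in \widehat G$. This point is fixed by $H_0$. It is rising, because each $h \in H_+$ exceeds every element of $H_0$ and so belongs to $hD \setminus D$. Let $V$ be $\widehat G$ if $y$ is rising, and its reversal if $y$ is falling. Then each $h \in H \setminus H_0$ moves $D \in V$ as it moves $y$.

If $H_0$ fixes $y$, take $u = D \in V$. If not, $H_0$ has a generator $a$ with $ay > y$. Let $G'$ be whichever of $(G, \oo)$ and its reversal has $a > 1$, and take $u = (D, 1) \in V \times G'$. Both $V$ and $V \times G'$ have slope $[\alpha]$ by Lemma \ref{lemma: closure}.
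\end{proof}

\subsection{Order-detection and gluing}
\label{subsec: gluing}

\begin{proof}[Proof of Theorem \ref{thm: gluing}]
Put $G_i = \pi_1(M_i)$. Use $f$ to identify the two boundary groups with one group $H$, and the two given slopes with one slope $[\alpha]$. Then $\pi_1(M_1 \cup_f M_2) = G_1 *_H G_2$. By (\ref{eqn: detection}), each $G_i$ has a left-order $\oo_i$ which makes it an $H$-chain of slope $[\alpha]$.

Let $Y_0$ be the disjoint union of these two $H$-chains, with $G_1$ placed below $G_2$. We construct $H$-chains $Y_0 \subseteq Y_1 \subseteq Y_2 \subseteq \cdots$ of slope $[\alpha]$ such that
$$G_1 \subseteq Y_1 \subseteq Y_3 \subseteq \cdots \qquad \text{and} \qquad G_2 \subseteq Y_2 \subseteq Y_4 \subseteq \cdots$$
are inclusions of $G_1$-chains and of $G_2$-chains respectively, with all actions extending that of $H$.

Suppose that $n \ge 1$ and that $Y_{n-1}$ has been constructed. Let $i \in \{1, 2\}$ have the parity of $n$, and let $X \subseteq Y_{n-1}$ be the $G_i$-chain $G_i$ if $n \le 2$, or $Y_{n-2}$ if $n \ge 3$. By Lemma \ref{lemma: orbits}, each $H$-orbit $O_j$ in $Y_{n-1} \setminus X$ embeds in a $G_i$-chain $U_j$ of slope $[\alpha]$. The $G_i$-chain
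$$Y_n = \widehat X \times \prod_j \widehat{U}_j$$
has slope $[\alpha]$ by Lemma \ref{lemma: closure}. Lemma \ref{lemma: extension} identifies $Y_{n-1}$ with an $H$-invariant subchain of $Y_n$ in a way that respects the action of $G_i$ on $X$. This completes the induction.

The chain $\Omega = \bigcup_n Y_n$ is the union of the terms of odd index, and also of those of even index. It therefore carries order-preserving actions of $G_1$ and $G_2$, and these agree on $H$. Each is faithful, since it contains the action of $G_i$ on itself. By Lemma \ref{lemma: free kernel}, $G_1 *_H G_2$ is left-orderable.
\end{proof}

\subsection{Extensions of the gluing theorem}
\label{subsec: extensions}
The same construction keeps track of any further boundary tori. Order-detection of a slope on an incompressible boundary torus is defined just as for knot manifolds, and (\ref{eqn: detection}) still holds.

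\begin{theorem}[{\cite[Theorem 7.10]{BC2}}]
\label{thm: multislope}
For $i = 1, 2$, let $M_i$ be a connected $3$-manifold bounded by incompressible tori $T_{i1}, \ldots, T_{ir_i}$, and let $\oo_i$ be a left-order on $\pi_1(M_i)$ which order-detects a slope $[\alpha_{ij}]$ on each $T_{ij}$. If a homeomorphism $f: T_{11} \to T_{21}$ takes $[\alpha_{11}]$ to $[\alpha_{21}]$, then some left-order on $\Gamma = \pi_1(M_1 \cup_f M_2)$ order-detects all the $[\alpha_{ij}]$ with $j \ge 2$.
\end{theorem}

\begin{proof}
Construct $\Omega$ as above, and order $\Gamma$ as in the proof of Lemma \ref{lemma: free kernel}. Fix $i$ and $j \ge 2$, and put $H' = \pi_1(T_{ij}) \le G_i$. Each $Y_n$ with $n \ge 1$ and $n \equiv i \pmod 2$ was obtained from $(G_i, \oo_i)$ and one-point chains by the three constructions of \S \ref{subsec: generalities}. By Lemma \ref{lemma: closure} it has slope $[\alpha_{ij}]$ as an $H'$-chain. Hence so do $\Omega$ and $\Omega^\Omega$.

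If $g \in \Gamma$ and $h \in H' \setminus \{1\}$, then $h$ acts non-trivially on $\Omega$, so $hg\iota \ne g\iota$. Thus $h$ moves $g \in \Gamma$ as it moves $g\iota \in \Omega^\Omega$. It follows that the $H'$-chain $\Gamma$ has slope $[\alpha_{ij}]$.
\end{proof}

The method also recovers the criterion on which the proof in \cite{BC2} relies.

\begin{theorem}[Bludov--Glass {\cite[Theorem A]{BG}}, sufficiency]
Let $H$ be any common subgroup of $G_1$ and $G_2$, and let $\mathcal{N}_i$ be a non-empty conjugation-invariant set of left-orders on $G_i$. If $\mathcal{N}_1$ and $\mathcal{N}_2$ restrict to the same set of left-orders on $H$, then $G_1 *_H G_2$ is left-orderable.
\end{theorem}

\begin{proof}
Let $\mathcal{C}_i$ be the smallest class of $G_i$-chains which contains $(G_i, \oo)$ for all $\oo \in \mathcal{N}_i$ and is closed under products and $X \mapsto \widehat X$. Call an $H$-chain {\it admissible} if it embeds both in a member of $\mathcal{C}_1$ and in a member of $\mathcal{C}_2$. By Lemma \ref{lemma: extension} with $X = \emptyset$, an $H$-chain is admissible if and only if all its orbits are.

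Let $\oo \in \mathcal{N}_i$. By (\ref{eqn: conj}), the orbit $Hg$ in $(G_i, \oo)$ is isomorphic to $H$ with the restriction of $g \cdot \oo$, which is admissible by hypothesis. So $(G_i, \oo)$ is admissible. Products of admissible chains are admissible, and an embedding $X \subseteq U$ induces an embedding $\widehat X \to \widehat U$, $D \mapsto \low D$. Hence all members of $\mathcal{C}_1$ and $\mathcal{C}_2$ are admissible. Now repeat the construction of \S \ref{subsec: gluing}, starting from any $\oo_i \in \mathcal{N}_i$. At each step $Y_{n-1}$ is admissible, so the $U_j$ can be chosen in $\mathcal{C}_i$, and then $Y_n \in \mathcal{C}_i$.
\end{proof}

\section{Boundary-cofinality and weak order-detection}
\label{sec: cofinal}

In this section $M$ is a knot manifold, $G = \pi_1(M)$, $H = \pi_1(\partial M)$, and $\oo$ is a left-order on $G$. We begin with a variant of the Euler characteristic argument of Howie and Short (\cite{HS}; see also \cite{BRW}).

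\begin{lemma}
\label{lemma: betti}
If $A$ is a finitely generated subgroup of infinite index in $G$ which contains $H$, then $b_1(A) \ge 2$.
\end{lemma}

\begin{proof}
Let $V$ be the non-compact cover of $M$ with fundamental group $A$. Since $M$ is Haken, its universal cover has interior $\RR^3$ (\cite{Wal}), so $V$ is irreducible and aspherical. The torus $\partial M$ lifts to a component $T$ of $\partial V$. A proper ray issuing from $T$ has intersection number $\pm 1$ with it, so $[T] \ne 0$ in $H_2(V; \RR) = H_2(A; \RR)$.

By Scott's theorem \cite{Sco}, there is a compact connected submanifold $Q \subset V$ whose inclusion induces an isomorphism on fundamental groups. As $V$ is irreducible and $A \ne 1$, we may add balls to $Q$ so that $\partial Q$ contains no spheres. Then $\chi(Q) = \frac12 \chi(\partial Q) \le 0$. Also $b_3(Q) = 0$ because $\partial Q \ne \emptyset$, and $b_2(Q) \ge 1$ because $H_2(Q; \RR)$ surjects onto $H_2(A; \RR)$. Hence $b_1(A) = 1 + b_2(Q) - \chi(Q) \ge 2$.
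\end{proof}

Given a slope $[\alpha]$, define $\varphi$ and $H_+$ as in \S \ref{subsec: slopes}.

\begin{proposition}
\label{prop: burns hale}
If $C$ is a subgroup of infinite index in $G$ which contains $H$, then $C$ has a left-order in which every element of $H_+$ is positive.
\end{proposition}

\begin{proof}
We claim that for each finite $F \subseteq C \setminus \{1\}$ there are signs $\epsilon(c) = \pm 1$ such that the semigroup generated by $H_+$ and $\{c^{\epsilon(c)} \mid c \in F\}$ omits $1$. We induct on $|F|$, the case $F = \emptyset$ being clear. Put $A = \langle H, F \rangle$. By Lemma \ref{lemma: betti}, the restriction map $\Hom(A, \RR) \to \Hom(H, \RR) \cong \RR^2$ is either surjective or has non-zero kernel.

In the first case, $\varphi|_H$ extends to a homomorphism $\psi: A \to \RR$. Order $\ker \psi$ by $\oo$, and declare the elements with $\psi > 0$ to be positive. This gives a left-order on $A$ in which $H_+$ is positive, and we choose the signs to make each $c^{\epsilon(c)}$ positive.

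In the second case, some non-zero $\psi: A \to \RR$ vanishes on $H$, so $F_0 = F \cap \ker \psi$ is a proper subset of $F$. Choose the signs on $F_0$ by induction, and those on $F \setminus F_0$ so that $\psi(c^{\epsilon(c)}) > 0$. A product of the generators which involves $F \setminus F_0$ has $\psi > 0$, and any other product is non-trivial by induction. This proves the claim.

By compactness of $\{\pm 1\}^{C \setminus \{1\}}$, one choice of signs works for all finite $F$ at once. The semigroup generated by $H_+$ and all the $c^{\epsilon(c)}$ is then a positive cone in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cofinal}]
Suppose that $\oo$ is not boundary-cofinal. After reversing $\oo$ if necessary, some $g \in G$ exceeds every element of $H$. The point $D = \low H \in \widehat G$ is fixed by $H$, and $gD \supsetneq D$ because $g \in gD \setminus D$. The points $g^n D$ are therefore distinct, so $C = \Stab(D)$ has infinite index in $G$ and contains $H$. For any slope $[\alpha]$, Proposition \ref{prop: burns hale} gives a left-order on $C$ in which $H_+$ is positive. Lemma \ref{lemma: stabiliser} extends it to a left-order on $G$, which weakly order-detects $[\alpha]$.
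\end{proof}

\end{document}
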